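\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\Est}{\mathsf{Estimate}}
\newcommand{\Len}{\mathsf{Len}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\argmin}{argmin}

\title{Optimal Nested Convex Body Chasing\\ in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In nested convex body chasing, a player is shown convex sets
$K_1\supseteq K_2\supseteq\cdots$ in $\R^d$, one at a time, and must move into
each of them while keeping the total distance traveled small. The optimal
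competitive ratio in Euclidean space was recently shown to be $\Theta(\sqrt d)$
by Chen, Liang and Wang. Their algorithm is defined by exact expectations and
fixed points nested $\Theta(\log d)$ levels deep, and comes with no bound on its
running time.

We give a randomized polynomial-time algorithm with competitive ratio
$O(\sqrt d)$. To our knowledge, no ratio better than $O(\sqrt{d\log d})$ was
known to be achievable in polynomial time. More generally, we attain the optimal
ratio $\Theta(\max\{\sqrt d,d^{1-1/p}\})$ in $\ell_p^d$ for every
$1\le p\le\infty$, with high probability and against an adaptive adversary. The
main tool is a multilevel Monte Carlo estimator for nested fixed points whose
cost grows by only a constant factor with each level of nesting.
\end{abstract}

\section{Introduction}

Suppose that linear constraints on a point $x\in\R^d$ arrive one by one. After
each arrival we must hold a point satisfying all constraints seen so far, and we
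pay for the distance we move. With hindsight, the best strategy is to walk
straight to the nearest point that satisfies every constraint. How much more must
an online algorithm pay, and can it decide efficiently where to go?

This is the \emph{nested convex body chasing} problem of Bansal et al.\
\cite{BBEKU}, a special case of the convex body chasing problem of Friedman and
Linial \cite{FL}. In Euclidean space every algorithm has competitive ratio
$\Omega(\sqrt d)$ \cite{FL}. The upper bound was lowered from $2^{O(d\log d)}$
\cite{BBEKU} to $O(d\log d)$ by Argue et al.\ \cite{ABCGL}, and then to
$O(\sqrt{d\log d})$ by Bubeck et al.\ \cite{BKLLS}. The last two algorithms are
built from centroids, which are single averages and can be estimated by sampling.

Chen, Liang and Wang \cite{CLW} recently removed the last logarithm, and so
settled the first question. Their algorithm is of a different kind. It maintains
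a center on each of $\Theta(\log d)$ levels. Every center solves a fixed-point
equation involving the expectation of the center on the next level, and all of
these expectations are evaluated exactly. Replacing each of them by a sample mean
multiplies the work by a polynomial factor per level, and the result is only
quasi-polynomial. This leaves open whether the optimal ratio can be reached in
polynomial time.

We show that it can. Our algorithms access the requests only through Euclidean
projections, and their guarantees are as follows.
\begin{enumerate}
\item For every $1\le p\le\infty$, we give an algorithm for $\ell_p^d$ with the
optimal competitive ratio $O(\max\{\sqrt d,d^{1-1/p}\})$. It always plays a point
of the current request, and its expected running time on round $t$ is polynomial
in $d$ and $t$ (Theorem~\ref{thm:main}).
\item In Euclidean space, if the player may miss each request by a $\gamma$
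fraction of the offline cost, then the ratio $O(\sqrt d)$ is attained with
expected time per request polynomial in $d$ and $1/\gamma$, however long the
sequence is (Corollary~\ref{cor:horizon}).
\end{enumerate}
The competitive ratios themselves, and the geometric estimates behind them, are
due to \cite{CLW}. What is new here is the running time. The polynomials we obtain
have large degree, and we have not tried to reduce it.

\paragraph{Techniques from multilevel Monte Carlo}
There are three obstacles to running the algorithm of \cite{CLW}.

The first is the depth of the nesting. The centers are nonexpansive, but we have
no smoothness bounds good enough to make the errors of an inner estimate average
out. We write an accurate inner estimate as a telescoping sum of corrections, and
sample the small, expensive corrections less often than the large, cheap ones. We
interleave this with the fixed-point iteration, so that each additional step of
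the iteration is carried out at the next level of accuracy. Both the error and
the cost of the resulting estimator grow by a constant factor per level of
nesting. With $O(\log d)$ levels, this is a polynomial overhead.

The second obstacle is that the algorithm is discontinuous. It resets a center
when a certain distance passes a threshold, so an arbitrarily small error may
change its whole future. We check that its analysis tolerates any thresholds
within a factor of two of the original ones, and we draw them at random. An
approximate run then makes the same decisions as the exact run with high
probability.

The third is that the point to be played is an average over a continuum of such
runs, and the horizon is unknown. We draw a fresh sample of runs on every round,
with an accuracy that improves with time. The target is a deterministic function
of the requests, so the guarantee also holds against adaptive adversaries.

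\paragraph{Applications and other related work}
Nested chasing is used as a subroutine in online convex optimization with
constraints that are revealed over time \cite{SV,SC}. Mart\'inez-Rubio and
Guzm\'an \cite{MG} use a related selector, an average of perturbed minimizers, to
obtain efficient methods for nonsmooth convex optimization. For requests that need
not be nested, Argue et al.\ \cite{AGGT} and Sellke \cite{Sel} gave
$O(d)$-competitive algorithms, and Christianson \cite{Chr} proved a matching lower
bound in every norm. The algorithm of \cite{AGGT} comes with an efficient
implementation.

The telescoping idea that we use is that of multilevel Monte Carlo, due to
Heinrich \cite{Hei} and Giles \cite{Gil}. It was combined with fixed-point
iteration in the multilevel Picard methods of E et al.\ \cite{EHJK} and
Hutzenthaler, Kruse and Nguyen \cite{HKN}, and was applied to repeatedly nested
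expectations by Syed and Wang \cite{SW}. Our estimator follows these works. We
need a version in which a fixed point occurs at every level and the dependence on
the depth is explicit, and we give a complete analysis of it.

\paragraph{Paper organization}
Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:centers} recalls the
centers of \cite{CLW} and bounds the movement of the chaser with random
thresholds. Section~\ref{sec:estimate} develops the estimator.
Section~\ref{sec:main} uses it to simulate the chaser and proves the main theorem.
Section~\ref{sec:horizon} discusses the dependence on the horizon.

\section{Preliminaries}\label{sec:prelim}

\subsection{Nested convex body chasing}

The player starts at $\hat x_0=0$. On round $t$ it receives a nonempty closed
convex set $K_t\subseteq K_{t-1}$ and chooses $\hat x_t\in K_t$. The online and
offline costs of the first $T$ rounds in $\ell_p^d$ are
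$$\ALG(T)=\sum_{t=1}^T\|\hat x_t-\hat x_{t-1}\|_p
\qquad\text{and}\qquad \OPT(T)=\min_{z\in K_T}\|z\|_p .$$
An algorithm is $c$-competitive if $\ALG(T)\le c\cdot\OPT(T)$ for all sequences
and all $T$. Every algorithm has $c=\Omega(\max\{\sqrt d,d^{1-1/p}\})$
\cite{FL,BKLLS}. This also holds for randomized algorithms: the mean of the point
played is feasible, and it travels no more than the expected cost.

We measure running time on a real RAM that can evaluate powers and logarithms and
draw uniform random numbers. On round $t$, the algorithm may compute the Euclidean
projection $\Pi_{K_s}(w)$ of any point $w$ onto any request $K_s$ with $s\le t$,
at unit cost. For polyhedral requests such a projection is a convex quadratic
program. An \emph{adaptive} adversary may choose $K_t$ after seeing
$\hat x_1,\dots,\hat x_{t-1}$.

\subsection{Notation and framework}

We write $|\cdot|$ for the Euclidean norm and assume $d\ge2$. The case $p>2$ will
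follow from $p=2$, so until then we assume $1\le p\le2$. Following \cite{CLW}, we
rescale the norm and work inside a ball:
$$N(z)=d^{1/2-1/p}\|z\|_p,\qquad \B=\{z: N(z)\le\sqrt d\}.$$
Note that $|z|/\sqrt d\le N(z)\le|z|$. In particular, $|z|\le d$ on $\B$.

Let $J=\lceil6\log_2d\rceil$. For $p=2$, set $I=0$ and $\phi=0$. For $p<2$, set
$I=-J$ and $\phi(z)=\sum_{j=1}^d\big((1+z_j^2)^{p/2}-1\big)$. The \emph{levels}
are the integers $I\le i\le J$, and there are $m=J-I+1=O(\log d)$ of them. Put
$$a_i=2^i,\qquad \lambda_i=2^{i/12},\qquad \sigma_i=\lambda_i/a_i .$$
All $a_i$ and $\sigma_i$ are at most $2d^6$. The letter $Z$ denotes a random
vector with independent coordinates of density $e^{-|s|}/2$. Constants in
$O(\cdot)$ are absolute.

\section{Interlude: multilevel centers}\label{sec:centers}

\subsection{Centers and potentials}

Define the maps
$$T_i(w,u,z)=\frac{w+u+\sigma_iz}{2}\quad(I\le i<J),\qquad
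T_J(w,u,z)=w+\sigma_Jz .$$
For a nonempty compact convex set $K\subseteq\B$, let
\begin{equation}\label{eq:leaf}
C_{J+1}^K(w)=\argmin_{z\in K}\Big\{\phi(z)+\frac{a_J}{2}|z-w|^2\Big\}.
\end{equation}
For $i=J,J-1,\dots,I$, the \emph{center} $C_i^K(w)$ is defined by the equation
\begin{equation}\label{eq:center}
C_i^K(w)=\E\,C_{i+1}^K\big(T_i(w,C_i^K(w),Z)\big).
\end{equation}
The centers are analyzed through the potentials
\begin{align*}
F_J^K(w)&=\E\max_{z\in K}\Big\{\langle a_Jw+\lambda_JZ,z\rangle-\phi(z)
-\frac{a_J}{2}|z|^2\Big\},\\
F_i^K(w)&=\max_{u\in\R^d}\Big\{\E F_{i+1}^K\big(T_i(w,u,Z)\big)
-\frac{a_i}{2}|u|^2\Big\}\qquad(i<J).
\end{align*}
For $K\supseteq L$, write $\Delta_i(K,L;w)=F_i^K(w)-F_i^L(w)$. The next theorem
collects everything that we use about these objects.

\begin{theorem}[Chen, Liang and Wang \cite{CLW}]\label{thm:clw}
There are positive numbers $\eps_I,\dots,\eps_J$ with $\sum_i\eps_i=O(1)$ such
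that the following hold for all nonempty compact convex sets
$L\subseteq K\subseteq\B$, all $w\in\R^d$ and all levels $i$. Write $c=C_i^K(w)$,
$y=C_i^L(w)$ and $\Delta=\Delta_i(K,L;w)$.
\begin{enumerate}
\item[(a)] The maps $C_I^K,\dots,C_{J+1}^K$ are well defined, take values in $K$,
and are $1$-Lipschitz in the Euclidean norm.
\item[(b)] We have $\Delta\ge0$ and $|F_I^K(0)|=O(d)$.
\item[(c)] If $i<J$, then
$\E\,\Delta_{i+1}\big(K,L;T_i(w,c,Z)\big)\le\Delta+\frac{a_i}{2}|c-y|^2$.
\item[(d)] If $i<J$, then $\min\{a_i|c-y|^2,\,N(c-y)\}\le\eps_i\Delta$.
\item[(e)] If $i=J$, then $N(c-y)\le\eps_J\Delta$.
\end{enumerate}
\end{theorem}

In \cite{CLW} the potentials are written in the variable $\theta=a_iw$. Parts (a)
and (b) are their Lemmas 3.2, 4.2 and 4.3. Parts (c) and (d) are their
inequalities (18) and (20), and part (e) is the estimate for level $J$ in their
Section 4.4. Their Lemma 5.1 verifies the hypotheses when $p<2$. One can take
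$\eps_i=O(2^{-|i|/24})$ for $i<J$, and $\eps_J=1$.

\subsection{Random thresholds}

Let $\psi(v)=|v|^2/N(v)$, with $\psi(0)=0$. Algorithm~\ref{alg:run} describes one
random \emph{run} on a nested sequence of compact convex subsets of $\B$. The
\emph{ideal point} for round $t$ is the mean $x_t=\E X_t$ over all runs. It lies
in $K_t$, and it is a deterministic function of $K_1,\dots,K_t$. The algorithm of
\cite{CLW} plays this mean with every threshold $\tau$ equal to $1$.

\begin{algorithm}[h]
\caption{Run}\label{alg:run}
\begin{algorithmic}[1]
\STATE draw independent copies $Z^{(I)},\dots,Z^{(J-1)}$ of $Z$
\FOR{$t=1,2,\dots$}
\STATE set $w=0$; set \textsf{reset} to true if $t=1$ and to false otherwise
\FOR{$i=I$ to $J-1$}
\STATE set $y=C_i^{K_t}(w)$ and draw a fresh $\tau$ uniformly from $[1,2]$
\IF{\textsf{reset} is true or $a_i\psi(c_i-y)>\tau$}
\STATE set $c_i=y$ and set \textsf{reset} to true
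\ENDIF
\STATE replace $w$ by $T_i(w,c_i,Z^{(i)})$
\ENDFOR
\STATE output $X_t=C_J^{K_t}(w)$
\ENDFOR
\end{algorithmic}
\end{algorithm}

We first confirm that the random thresholds do no harm. The proof follows the
argument of \cite{CLW}. For a sequence $(z_t)_{t\le T}$, write
$\Len(z)=\sum_{t=2}^TN(z_t-z_{t-1})$.

\begin{lemma}\label{lem:move}
There is an absolute constant $C_0$ such that the ideal points satisfy
$\Len(x)\le C_0d$ on every nested sequence in $\B$.
\end{lemma}

\begin{proof}
Since $\Len$ is convex, it suffices to prove the bound with all thresholds fixed
to arbitrary values in $[1,2]$. Let $w_{i,t}$ be the input to level $i$ on round
$t$. Let $c_{i,t}$ be the stored center after that round, with $c_{J,t}=X_t$.

For $i<J$, the rounds on which $c_i$ is assigned divide $[1,T]$ into intervals,
each beginning with an assignment. Call these the $i$-blocks, and call $[1,T]$
the only $(I-1)$-block. The $i$-blocks refine the $(i-1)$-blocks, and $w_{i,t}$ is
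constant on each $(i-1)$-block. The $i$-blocks and the centers $c_{i,t}$ depend
only on $Z^{(I)},\dots,Z^{(i-1)}$. With sums ranging over the $(i-1)$-blocks
$[s,e]$, define
$$D_i=\E\sum_{[s,e]}\Delta_i(K_s,K_e;w_{i,s}),\qquad
V_i=\E\sum_{[s,e]}\sum_{t=s+1}^eN(c_{i,t}-c_{i,t-1}).$$

\noindent\emph{Step 1.} We show that $V_i\le\eps_iD_i$ for all $i$, and that
$D_{i+1}\le(1+\eps_i)D_i$ for $i<J$. For $i=J$, apply
Theorem~\ref{thm:clw}(e) to consecutive requests in a block and telescope.

For $i<J$, fix $Z^{(I)},\dots,Z^{(i-1)}$ and an $(i-1)$-block $[s,e]$ with input
$w$. Let its $i$-blocks be $[v_1,t_1],\dots,[v_k,t_k]$, and put $v_{k+1}=e$. The
numbers $\delta_j=\Delta_i(K_{v_j},K_{v_{j+1}};w)$ are nonnegative, and their sum
is $\Delta_i(K_s,K_e;w)$.

For $j<k$, the assignment on round $v_{j+1}$ is caused by the test. The change $v$
in the center therefore satisfies $a_i|v|^2>N(v)$, and part (d) gives
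$N(v)\le\eps_i\delta_j$. This proves the bound on $V_i$.

On round $t_j$, let $c$ be the stored center and $y$ the candidate. Either $c=y$
or the test kept $c$. In both cases $a_i|c-y|^2\le2N(c-y)$, so
$$\frac{a_i}{2}|c-y|^2\le\min\{a_i|c-y|^2,N(c-y)\}
\le\eps_i\Delta_i(K_{v_j},K_{t_j};w).$$
Also $\Delta_i(K_{v_j},K_{t_j};w)\le\delta_j$. By part (c), the contribution of
$[v_j,t_j]$ to $D_{i+1}$, averaged over $Z^{(i)}$, is at most
$(1+\eps_i)\delta_j$. Summing proves the bound on $D_{i+1}$.

\medskip
\noindent\emph{Step 2.} Let $p_{i,t}=\E c_{i,t}$. Convexity gives
$\Len(p_I)\le V_I$. For $i>I$, fix $Z^{(I)},\dots,Z^{(i-2)}$ and consider
$$q_t=\E_{Z^{(i-1)}}[c_{i,t}]-c_{i-1,t}.$$
On the first round of an $(i-1)$-block, both centers equal their candidates, so
$q_t=0$ by \eqref{eq:center}. Within the block, $c_{i-1,t}$ is constant. The jump
of $q$ back to zero after the block is no longer than the path of $q$ inside it.
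Hence $\E\Len(q)\le2V_i$, and $\Len(p_i)\le\Len(p_{i-1})+2V_i$.

By part (b) we have $D_I=O(d)$, so Step 1 gives $D_i=O(d)$ for every $i$. We
conclude that $\Len(p_J)\le2\sum_i\eps_iD_i=O(d)$.
\end{proof}

\section{Estimating the centers}\label{sec:estimate}

In this section we fix $K$ and omit it from the notation. We use only three facts
besides \eqref{eq:center}: each $C_i$ is $1$-Lipschitz, each $C_i$ takes values in
the Euclidean ball of radius $D=d$, and each $T_i$ is $\frac12$-Lipschitz in its
second argument.

To see the idea, suppose we want to estimate $\E f(Z)$ to accuracy $2^{-n}$, and
that an estimate $f_l$ of $f$ with error $2^{-l}$ costs $4^l$. Averaging $4^n$
copies of $f_n$ costs $16^n$, and each further level of nesting raises the
exponent again. But $f_n$ is a telescoping sum of the differences $f_l-f_{l-1}$,
and the $l$-th difference has size $O(2^{-l})$. It needs only about $4^{n-l}$
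samples. Each term of the sum then costs about $4^n$, and the exponent is
unchanged.

Algorithm~\ref{alg:est} applies this at every level. The unknown center on the
right-hand side of \eqref{eq:center} is replaced by an estimate one step less
accurate. All recursive calls use fresh randomness. We explain how to carry out
line 4 in Section~\ref{sec:leaf}.

\begin{algorithm}[h]
\caption{$\Est(i,n,w)$}\label{alg:est}
\begin{algorithmic}[1]
\IF{$n=0$}
\STATE return $0$
\ELSIF{$i=J+1$}
\STATE return a point within distance $2^{-n}D$ of $C_{J+1}(w)$
\ENDIF
\STATE set $u=\Est(i,n-1,w)$
\FOR{$l=1$ to $n$}
\STATE draw $4^{n-l}$ independent copies of $v=T_i(w,u,Z)$
\STATE let $H_l$ be the average over these copies of
$\Est(i+1,l,v)-\Est(i+1,l-1,v)$
\ENDFOR
\STATE return the projection of $H_1+\dots+H_n$ onto the Euclidean ball of radius $D$
\end{algorithmic}
\end{algorithm}

Let $h=J+1-i$ be the depth of level $i$, and define the error
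$$e(i,n)=\sup_w\big(\E|\Est(i,n,w)-C_i(w)|^2\big)^{1/2}.$$
The first lemma shows that each level inflates the error by a constant factor.

\begin{lemma}\label{lem:error}
Let $\frac12<r<1$ and $A=10/(2r-1)^2$. Then $e(i,n)\le DA^hr^n$.
\end{lemma}

\begin{proof}
The claim is immediate if $n=0$ or $h=0$. Otherwise, condition on $u$ and let
$$\mu(u)=\E_Z\,C_{i+1}\big(T_i(w,u,Z)\big),\qquad H=H_1+\dots+H_n .$$
By \eqref{eq:center} and the Lipschitz bounds,
$|\mu(u)-C_i(w)|\le\frac12|u-C_i(w)|$.

The conditional means of the $H_l$ telescope, and $\Est(i+1,0,\cdot)=0$. Hence
$\E[H\mid u]$ is the conditional mean of $\Est(i+1,n,T_i(w,u,Z))$, which is within
$e(i+1,n)$ of $\mu(u)$.

The two estimates in line 9 approximate the same vector $C_{i+1}(v)$. Their
difference therefore has conditional $L^2$ norm at most $e(i+1,l)+e(i+1,l-1)$.
Averaging $4^{n-l}$ conditionally independent copies divides the standard
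deviation by $2^{n-l}$. The final projection cannot increase the distance to
$C_i(w)$. The triangle inequality in $L^2$ now gives
$$e(i,n)\le\frac12e(i,n-1)+e(i+1,n)
+\sum_{l=1}^n2^{l-n}\big(e(i+1,l)+e(i+1,l-1)\big).$$
We use induction on $h$ and then on $n$. Since
$$\sum_{l=1}^n2^{l-n}(r^l+r^{l-1})\le
r^n\Big(1+\frac1r\Big)\sum_{k\ge0}(2r)^{-k}\le\frac{4r^n}{2r-1},$$
we obtain
$$e(i,n)\le DA^{h-1}r^n\Big(\frac{A}{2r}+\frac5{2r-1}\Big).$$
The expression in parentheses is at most $A$, because $A\ge10r/(2r-1)^2$.
\end{proof}

The second lemma shows that the same is true of the cost.

\begin{lemma}\label{lem:cost}
Let $b>4$ and $G=2b/(b-4)$. A call to $\Est(i,n,w)$ makes at most $G^hb^n$ calls
in total, counting itself.
\end{lemma}

\begin{proof}
The number $c(i,n)$ of calls is $1$ if $n=0$ or $h=0$. Otherwise
$$c(i,n)=1+c(i,n-1)+\sum_{l=1}^n4^{n-l}\big(c(i+1,l)+c(i+1,l-1)\big).$$
By induction, the second term is at most $\frac14G^hb^n$. The sum is at most
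$$\frac54G^{h-1}\sum_{l=1}^n4^{n-l}b^l\le\frac54G^{h-1}b^n\frac{b}{b-4}
=\frac58G^hb^n .$$
The first term is at most $\frac18G^hb^n$, since $G>2$ and $b>4$.
\end{proof}

Together, the two lemmas show that nesting costs only a constant factor per level.

\begin{theorem}\label{thm:est}
For every $\eta>0$ there is a constant $M_\eta$ with the following property. For
every level $i$ and every $0<\delta\le1$, one can choose $n$ so that
$e(i,n)\le\delta$ and $\Est(i,n,w)$ makes at most
$M_\eta^{\,h}(D/\delta)^{2+\eta}$ calls.
\end{theorem}

\begin{proof}
Choose $r>\frac12$ and $b>4$ so that $\log b/\log(1/r)\le2+\eta$, and take
$n=\lceil\log(DA^h/\delta)/\log(1/r)\rceil$. Lemma~\ref{lem:error} bounds the
error by $\delta$. Lemma~\ref{lem:cost} bounds the number of calls by
$bG^h(DA^h/\delta)^{2+\eta}$. Since $h\ge1$, we may take $M_\eta=bGA^{2+\eta}$.
\end{proof}

From now on we take $\eta=1$. As $h=O(\log d)$, we have $n=O(\log(d/\delta))$. So
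the number of calls, and the inverse of the accuracy required in line 4, are
polynomial in $d$ and $1/\delta$.

\section{Chasing in polynomial time}\label{sec:main}

\subsection{The innermost level}\label{sec:leaf}

We need to solve \eqref{eq:leaf} over the intersection of a request with $\B$,
while we can project only onto the request. The intersection may have empty
interior, so we use an exact penalty. Call a closed convex set $K$
\emph{admissible} if it contains a point $z_0$ with $N(z_0)\le\sqrt d/2$.

\begin{lemma}\label{lem:leaf}
Given projections onto an admissible set $K$, we can compute a point within
distance $\xi$ of $C_{J+1}^{K\cap\B}(w)$ in time polynomial in $d$, $1+|w|$ and
$1/\xi$.
\end{lemma}

\begin{proof}
Let $U$ be the Euclidean ball of radius $d$, which contains $\B$. For $z\in U$,
put
$$\nu(z)=\dist(z,K)+\max\{N(z)-\sqrt d,\,0\},$$
where $\dist$ is Euclidean distance. The point $z'=\Pi_K(z)$ satisfies
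$N(z')\le\sqrt d+\nu(z)$ and $|z'-z_0|\le|z-z_0|\le2d$. With
$\theta=\nu(z)/(\sqrt d/2+\nu(z))$, the point $z''=(1-\theta)z'+\theta z_0$ lies in
$K\cap\B$, and
$$|z''-z|\le\nu(z)+2d\theta\le5\sqrt d\,\nu(z).$$

Let $f$ be the objective in \eqref{eq:leaf} and $z^*$ its minimizer over
$K\cap\B$. On $U$, the function $f$ is Lipschitz with constant
$\Lambda=2d+a_J(d+|w|)$. Thus $g=f+5\sqrt d\,\Lambda\nu$ satisfies
$$g(z)\ge f(z'')\ge f(z^*)=g(z^*)\qquad(z\in U).$$
The function $g$ is $1$-strongly convex, so $g(z)-g(z^*)\ge|z-z^*|^2/2$ on $U$.
It is $O(\sqrt d\,\Lambda)$-Lipschitz on $U$, and one projection onto $K$ gives a
subgradient. The subgradient method on $U$ therefore reaches a value within
$\xi^2/2$ of the minimum in polynomially many steps.
\end{proof}

\subsection{Simulating a run}

We first check that the statistic used in the threshold test is stable.

\begin{lemma}\label{lem:psi}
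The function $\psi$ is $3d$-Lipschitz in the Euclidean norm.
\end{lemma}

\begin{proof}
Assume $|v|\ge|v'|$. If $v'=0$, use $\psi(v)\le\sqrt d\,|v|$. Otherwise
$$|\psi(v)-\psi(v')|\le\frac{|v|^2-|v'|^2}{N(v)}
+\frac{|v'|^2\,|N(v)-N(v')|}{N(v)N(v')}\le(2\sqrt d+d)\,|v-v'|. \qedhere$$
\end{proof}

We can now estimate the ideal point.

\begin{lemma}\label{lem:sim}
Let $K_1\supseteq\dots\supseteq K_t$ be admissible, and let $x_t$ be the ideal
point for the sequence $K_1\cap\B,\dots,K_t\cap\B$. Given $0<\delta\le1$, we can
compute a random point $\hat x\in K_t$ with $\E|\hat x-x_t|\le\delta$ in expected
time polynomial in $d$, $t$ and $1/\delta$.
\end{lemma}

\begin{proof}
Set $\xi=\delta/(54\,t\,m^2d^2a_J)$. An \emph{approximate run} is
Algorithm~\ref{alg:run} on rounds $1,\dots,t$, with each center replaced by the
estimate from Theorem~\ref{thm:est} with root mean square error $\xi^{3/2}$. Let
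$\tilde X_t$ be its last output. Couple it with the exact run that uses the same
vectors $Z^{(i)}$ and the same thresholds. We consider two bad events.

The first is that some estimate differs by more than $\xi$ from the true center
at the input it was given. There are at most $tm$ estimates. By Markov's
inequality, each fails with conditional probability at most $\xi$. So this event
has probability at most $tm\xi$.

The second is that, in some test of the exact run, $\tau$ is within
$\zeta=6a_Jdm\xi$ of the statistic $a_i\psi(c_i-y)$. Each threshold is drawn
independently of the statistic with which it is compared. So this event has
probability at most $2tm\zeta$.

Suppose that neither event occurs. We claim that the two runs make the same
decisions, and that on level $i=I+k$ their inputs differ by at most $k\xi$, while
their candidates and stored centers differ by at most $(k+1)\xi$. We argue by
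induction in the order of execution.

The inputs on level $I$ are both zero. If the inputs on level $i$ differ by at
most $k\xi$, then the candidates differ by at most $(k+1)\xi$, since the centers
are $1$-Lipschitz. The two stored centers were candidates on the same earlier
round, so they obey the same bound. By Lemma~\ref{lem:psi}, the two statistics
differ by at most $a_i\cdot3d\cdot2m\xi\le\zeta$, so the decisions agree. Finally,
the inputs to the next level differ by at most
$(k\xi+(k+1)\xi)/2\le(k+1)\xi$. This proves the claim.

It follows that $|\tilde X_t-X_t|\le m\xi$ except with probability
$tm\xi+2tm\zeta\le13\,t\,m^2d\,a_J\xi$. Both outputs have Euclidean norm at most
$d$, so
$$\E|\tilde X_t-X_t|\le m\xi+26\,t\,m^2d^2a_J\xi\le\delta/2 .$$

Now average $M=\lceil4d^2/\delta^2\rceil$ independent approximate runs, and let
$\hat x$ be the projection of this average onto $K_t$. The average of the coupled
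exact runs is at expected distance at most $d/\sqrt M\le\delta/2$ from $x_t$.
Since $x_t\in K_t$, projecting does not increase the error. Thus
$\E|\hat x-x_t|\le\delta$.

It remains to bound the time. The number of calls to $\Est$ is deterministic and
polynomial. All stored centers and all values of $u$ have norm at most $d$. Each
input passed to Lemma~\ref{lem:leaf} is obtained from zero by applying at most $m$
of the maps $T_i$. Its norm is therefore at most $md$ plus $2d^6$ times the sum of
the norms of at most $m$ copies of $Z$. Every fixed moment of this quantity is
polynomial in $d$, so the expected time is polynomial.
\end{proof}

\subsection{The full algorithm}

We remove the assumption that the requests are admissible by the usual doubling
argument \cite{BBEKU}. Write $r_t=\OPT(t)$, and suppose that $0\notin K_t$.

We can find a number $\hat r_t\in[r_t,2r_t]$ in polynomial time. Indeed, let
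$z=\Pi_{K_t}(0)$. Then $|z|\le r_t\le\sqrt d\,|z|$, so a minimizer of $\|\cdot\|_p$
over $K_t$ is within Euclidean distance $2\sqrt d\,|z|$ of $z$. The norm
$\|\cdot\|_p$ is $\sqrt d$-Lipschitz. Hence $O(d^2)$ projected subgradient steps
from $z$ find a point of $K_t$ with $\ell_p$ norm at most $r_t+|z|\le2r_t$.

Algorithm~\ref{alg:main} divides time into phases. A phase has a radius $R$, and
its \emph{units} are obtained by multiplying all vectors by $d^{1/p}/R$. A vector
whose $N$-length is $\ell$ in these units has actual $\ell_p$ length
$R\ell/\sqrt d$. The parameter $\beta\in(0,1)$ is the failure probability.

\begin{algorithm}[h]
\caption{SampledChase}\label{alg:main}
\begin{algorithmic}[1]
\STATE set $R=0$
\FOR{$t=1,2,\dots$}
\IF{$0\in K_t$}
\STATE play $\hat x_t=0$
\ELSE
\STATE compute $\hat r_t\in[r_t,2r_t]$
\STATE if $\hat r_t>R/2$, begin a new phase with $R=4\hat r_t$
\STATE apply Lemma~\ref{lem:sim}, with fresh randomness and
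$\delta=\beta/(2t^2)$, to the requests of the current phase in its units
\STATE play the resulting point, scaled back, as $\hat x_t$
\ENDIF
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
For every $1\le p\le\infty$ and $0<\beta<1$, there is a randomized algorithm for
nested convex body chasing in $\ell_p^d$ that always plays $\hat x_t\in K_t$ and
takes expected time polynomial in $d$, $t$ and $1/\beta$ on round $t$. Against any
adaptive adversary, with probability at least $1-\beta$,
$$\ALG(T)\le O\big(\max\{\sqrt d,\,d^{1-1/p}\}\big)\cdot\OPT(T)
\qquad\text{for all }T .$$
The same bound holds for the expectation of $\sup_T\ALG(T)/\OPT(T)$, where
$0/0=0$.
\end{theorem}

\begin{proof}
Suppose first that $p\le2$, and use SampledChase. Throughout a phase we have
$r_t\le\hat r_t\le R/2$, so its requests are admissible in its units.
Lemma~\ref{lem:sim} gives the feasibility and the running time.

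Let $E_t$ be the Euclidean distance, in the units of the current phase, between
the point played on round $t$ and the ideal point. Set $E_t=0$ before the first
phase. Conditioned on the past and on $K_t$, the mean of $E_t$ is at most
$\beta/(2t^2)$. Hence $\mathcal E=\sum_tE_t$ satisfies $\E\mathcal E\le\beta$, and
$\mathcal E\le1$ with probability at least $1-\beta$.

We can only increase the cost by sending the player through the origin between
phases. Lemma~\ref{lem:move} applies to every nested sequence, so it applies to
the one that the adversary actually produced. Including the trips from and to the
origin, the ideal points of a phase travel at most $C_0d+2\sqrt d$ in its units.
Since $N\le|\cdot|$, the player travels at most $2\mathcal E$ more.

The radius at least doubles from one phase to the next, and the last radius used
by round $T$ is at most $8\,\OPT(T)$. The radii therefore sum to at most
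$16\,\OPT(T)$, and
$$\ALG(T)\le\frac{16\,\OPT(T)}{\sqrt d}\big(C_0d+2\sqrt d+2\mathcal E\big).$$
This proves both claims for $p\le2$.

For $p>2$, run the Euclidean algorithm. The inequalities
$\|z\|_p\le|z|\le d^{1/2-1/p}\|z\|_p$ show that its ratio in $\ell_p^d$ is at most
$d^{1/2-1/p}$ times its Euclidean ratio.
\end{proof}

\section{Dependence on the horizon}\label{sec:horizon}

The time taken by SampledChase grows with $t$, because it replays the whole phase
and needs its errors to be summable. We do not know how to avoid this while
keeping both exact feasibility and the optimal ratio. It can be avoided if small
violations are allowed.

\begin{corollary}\label{cor:horizon}
Let $p=2$ and $0<\gamma<1$. There is an algorithm that plays a point within
distance $\gamma\cdot\OPT(t)$ of $K_t$ on every round $t$, and whose expected cost
on every fixed sequence is $O(\sqrt d)\cdot\OPT(T)$. It retains only
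$O(d/\gamma)$ requests at a time, and its expected time per request is polynomial
in $d$ and $1/\gamma$.
\end{corollary}

\begin{proof}
Use the same phases as before. They are determined by the sequence. Within a
phase, and in its units, retain the first request. Retain a later request only if
the current point is more than $\gamma/8$ away from it, and otherwise stay put.
Since $R\le8\,\OPT(t)$, the violation of a discarded request is at most
$\gamma\cdot\OPT(t)$. On the $k$-th retained request, apply Lemma~\ref{lem:sim} to
the retained sequence with $\delta=1/(2k^2)$.

Let $x_k$ be the ideal points of the retained sequence and $E_k$ the errors. Then
$\E\sum_kE_k\le1$. The point $x_k$ lies in the $k$-th retained request, so
$|x_k-x_{k-1}|\ge\gamma/8-E_{k-1}$ for $k\ge2$. With probability at least
$\frac12$ we have $\sum_kE_k\le2$. In that case Lemma~\ref{lem:move} limits the
number of retained requests to $k_0=1+8(C_0d+2)/\gamma$.

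If this number would ever exceed $k_0$, forget the retained requests and start
again from the current one, with the same radius. The expected number of attempts
in a phase is at most $2$. Conditioned on the past, each attempt has expected cost
$O(d)$ in the units of the phase. Summing over the phases as in
Theorem~\ref{thm:main} gives the bound on the cost. Lemma~\ref{lem:sim} is only
applied to sequences of length at most $k_0$, with $1/\delta\le2k_0^2$, which
gives the bound on the time.
\end{proof}

\end{document}
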